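# Local limit theorems for looking-backward probabilities in Gibbs-type exchangeable random partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bacallado, Favaro and Trippa (*Bernoulli* **21** (2015) 1–37) computed the factorial moments of the number $R$ of species of an initial sample that are re-observed in an additional sample. We show that, under the Ewens–Pitman sampling model, the first two moments determine every point probability of $R$, through a Gaussian density, up to an error $C/\operatorname{Var}R$. This order is optimal, and no condition is imposed on the sample sizes, the number of species or their frequencies. The constant is absolute under complete information, and depends only on the discount parameter under incomplete information. For arbitrary Gibbs-type weights, the same bounds hold given the number of additional observations belonging to old species.

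## 1. Introduction

Let $(X_i)_{i\ge1}$ be an exchangeable sequence directed by a discrete random probability measure. A sample $(X_1,\dots,X_n)$ displays $K_n$ distinct values, called species, with frequencies $\mathbf N_n=(N_1,\dots,N_{K_n})$. Species sampling problems concern the prediction of an additional sample $(X_{n+1},\dots,X_{n+m})$. Those involving the *old* species, already present in the initial sample, are called *looking-backward* [13].

The basic looking-backward statistic is the number $R$ of old species that are re-observed. For Gibbs-type partitions, Theorem 1 of [1] gives its factorial moments under *complete* information $(K_n,\mathbf N_n)$ and under *incomplete* information $K_n$. That theorem builds on [8], and a shorter proof appears in [6]. The resulting formulae for the law of $R$ are alternating sums, over subsets of the species or over generalized factorial coefficients, and they do not reveal its shape. The Gaussian limit theorems for the Ewens–Pitman model in [3, 7, 18] concern the block counts of a single sample.

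For independent draws with fixed probabilities, Hwang and Janson [11] proved a local limit theorem for the number of occupied boxes with error $C/\mathrm{Var}$. Their theorem is both our model and our main tool. General approximations for conditioned sums are given in [12, 14]. These require the conditioning sum to be nearly Gaussian, and their errors are not controlled by the variance of the statistic alone. Under incomplete information, that requirement fails in the usual regime $K_n\asymp n^\sigma$.

We establish

1. a local limit theorem under complete information, with error $C/\operatorname{Var}R$ and $C$ absolute;
2. the same theorem under incomplete information, for every $\sigma<1$, with $C$ depending only on $\sigma$;
3. versions of both for arbitrary Gibbs-type weights.

To our knowledge, these are the first such results for looking-backward statistics. The first holds for every Pólya urn and contains the theorem of [11] as a limiting case. We do not know whether the constant in the second can be made absolute.

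Section 2 collects definitions and the results that we quote. Section 3 states the theorems, and Section 4 illustrates their sharpness. The proofs are in the Appendix.

## 2. Preliminaries and main definitions

Write $(x)_k$ for the rising factorial. A Gibbs-type partition [10], with discount parameter $\sigma<1$, gives probability $V_{n,j}\prod_{i=1}^j(1-\sigma)_{n_i-1}$ to each partition of $\{1,\dots,n\}$ with block sizes $n_1,\dots,n_j$. The Ewens–Pitman model has $V_{n,j}=\prod_{i=1}^{j-1}(\theta+i\sigma)/(\theta+1)_{n-1}$. Here either $0\le\sigma<1$ and $\theta>-\sigma$, or $\sigma<0$ and $\theta\in|\sigma|\mathbb N$. Following [1], $R_m^{(n,j,\mathbf n)}$ denotes $R$ conditioned on $(K_n,\mathbf N_n)=(j,\mathbf n)$, and $R_m^{(n,j)}$ denotes $R$ conditioned on $K_n=j$.

Put $W(u)=(1-(1-u)^\sigma)/\sigma$, with $W(u)=-\log(1-u)$ if $\sigma=0$. For $0<u<1$, let
$$\mathbb P_u(N=k)=\frac{(1-\sigma)_{k-1}u^k}{k!\,W(u)},\qquad k\ge1.\tag{2.1}$$
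Given $K_n=j$, the frequencies in uniform random order are distributed as $j$ independent copies of $N$ conditioned to sum to $n$. This holds for every $u$ and all weights $V$. For $0<\sigma<1$ we may also take $u=1$, which gives the Sibuya law.

Consider a Pólya urn with colours $1,\dots,j$ of weights $a_1,\dots,a_j>0$ and one further colour of weight $b\ge0$. Each draw adds one to the weight of the colour drawn. Let $Q(\mathbf a,b,m)$ be the number of colours among $1,\dots,j$ that appear in $m$ draws, and set
$$a=\sum_i a_i,\qquad A=a+b,\qquad \rho=\frac A{A+m},\qquad L=\log\frac1\rho .$$
Under the Ewens–Pitman model, $R_m^{(n,j,\mathbf n)}$ has the law of $Q(\mathbf a,b,m)$ with $a_i=n_i-\sigma$ and $b=\theta+j\sigma$.

**Definition 2.1.** Let $\varphi(x;\mu,v)$ be the Gaussian density with mean $\mu$ and variance $v$. For an integer-valued $Y$, we write $Y\approx(\mu,v)$, with constant $C$, if
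$$|\mathbb EY-\mu|\le C,\qquad|\operatorname{sd}Y-\sqrt v|\le C,\qquad\sup_{x\in\mathbb Z}|\mathbb P(Y=x)-\varphi(x;\mu,v)|\le\frac Cv .$$
The last condition is void when $v=0$.

For bounded $v$, this just says that $\mathbb E(Y-\mu)^2$ is bounded. The derivatives of $\varphi$ in $\mu$ and in $\sqrt v$ are $O(1/v)$, so changing $\mu$ and $\sqrt v$ by $O(1)$ only changes $C$. In particular, the exact mean and variance can always be substituted. We use these remarks without further mention.

We quote two groups of results, in which all constants are absolute.

**(B)** Let $J$ be a *Bernoulli sum*, that is, a finite sum of independent indicators, with mean $\kappa$ and variance $s^2$. Then $J\approx(\kappa,s^2)$, and $\kappa$ is a mode if it is an integer. A random variable whose generating polynomial has only real zeros is a Bernoulli sum. See [15] for these facts. Moreover, $J$ can be coupled with an $\mathcal N(\kappa,s^2)$ variable at $L^2$-distance $O(1)$ [17, 5].

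**(H)** Let $Z_k$ be the number of boxes occupied by $k$ independent balls, with box probabilities $p_i$. Set
$$\mu(y)=\sum_i(1-e^{-p_iy}),\qquad \nu(y)=\sum_ie^{-p_iy}(1-e^{-p_iy}),\qquad\tau^2(y)=\nu(y)-y\mu'(y)^2 .$$
Theorems 2.1 and 2.3, Proposition 4.3 and Lemma 5.5 of [11] give:

- (H1) $Z_k\approx(\mu(k),\tau^2(k))$;
- (H2) $\tau^2(y)\asymp\nu(y)$ if $\sum_{p_iy>1}p_i\ge1/2$;
- (H3) $\tau^2(y)\lesssim1+\tau^2(y')$ if $y\ge8$ and $|y'-y|\le y^{2/3}$.

## 3. Gaussian approximation of looking-backward probabilities

### 3.1. Conditioning on complete information

A Pólya urn can be generated from a random number of independent draws, as in [4]. We therefore first extend (H1) to a random number of balls.

**Proposition 1.** *Let $J$ be a Bernoulli sum with mean $\kappa$ and variance $s^2$, independent of the balls. Then $Z_J\approx(\mu(\kappa),\tau^2(\kappa)+s^2\mu'(\kappa)^2)$, with an absolute constant.*

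**Theorem 1.** *For all $\mathbf a,b,m$, one has $Q(\mathbf a,b,m)\approx(M,v)$ with an absolute constant, where $q_i=\rho^{a_i}$ and*
$$M=\sum_{i=1}^j(1-q_i),\qquad v=\sum_{i=1}^jq_i(1-q_i)-\frac{1-\rho}A\Big(\sum_{i=1}^ja_iq_i\Big)^2.\tag{3.1}$$
*In particular, under every Ewens–Pitman model, $R=R_m^{(n,j,\mathbf n)}$ satisfies*
$$\sup_{x\in\mathbb Z}\big|\mathbb P(R=x)-\varphi(x;\mathbb ER,\operatorname{Var}R)\big|\le\frac C{\operatorname{Var}R},\tag{3.2}$$
*with $C$ absolute.*

Taking $b=0$ and $a_i=cp_i$ with $c\to\infty$ recovers (H1).

### 3.2. Conditioning on incomplete information

Let $\tilde Q(n,j,b,m)$ be the urn count with random weights $a_i=N_i-\sigma$, where the frequencies have their law given $K_n=j$. The quantities $a=n-j\sigma$, $A$, $\rho$ and $L$ are not random.

**Theorem 2.** *Let $\sigma<1$. For all $n,j,b,m$, one has $\tilde Q\approx(\mathbb E\tilde Q,\operatorname{Var}\tilde Q)$ with a constant depending only on $\sigma$. In particular, under every Ewens–Pitman model, $R=R_m^{(n,j)}$ satisfies (3.2) with $C=C_\sigma$.*

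*If $\sigma\ne0$ and $1<j<n$, let $u$ solve $j\,\mathbb E_uN=n$ and put $q=\rho^{N-\sigma}$. Then $\tilde Q\approx(j(1-\mathbb E_uq),\tilde v)$, where*
$$\tilde v=j\Big\{\mathbb E_uq\,(1-\mathbb E_uq)-\frac{\operatorname{Cov}_u(q,N)^2}{\operatorname{Var}_uN}\Big\}-\frac{1-\rho}A\,j^2\big(\mathbb E_u[(N-\sigma)q]\big)^2.\tag{3.3}$$

These parameters are elementary functions of $u$ and $\rho$, since $\mathbb E_uz^N=W(uz)/W(u)$.

**Corollary 3.1.** *Fix $\sigma$. Along any sequence of Ewens–Pitman models, data and sample sizes, and under either type of information, the standardized $R$ is asymptotically normal if and only if $\operatorname{Var}R\to\infty$. Moreover, if $\sigma\neq0$,*
$$\operatorname{Var}R_m^{(n,j)}\le C_\sigma\big(1+\mathbb E[\operatorname{Var}(R\mid K_n,\mathbf N_n)\mid K_n=j]\big).\tag{3.4}$$

Thus losing the frequencies inflates the posterior variance by at most a bounded factor when $\sigma\ne0$. Section 4 shows that this is false for $\sigma=0$.

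### 3.3. General Gibbs-type weights

Let $T$ be the number of additional observations belonging to old species. Under complete information, let $\mu_t$ and $v_t$ be the mean and variance of $Q(\mathbf a,0,t)$ with $a_i=n_i-\sigma$. Under incomplete information, let them be those of $\tilde Q(n,j,0,t)$. They do not depend on the weights $V$.

**Theorem 3.** *For every Gibbs-type partition and either type of information, $R\approx(\mu_t,v_t)$ conditionally on $T=t$. Consequently,*
$$\sup_{x\in\mathbb Z}\big|\mathbb P(R=x)-\mathbb E\varphi(x;\mu_T,1+v_T)\big|\le C\,\mathbb E\frac1{1+v_T}.$$
*The constants are absolute under complete information, and depend only on $\sigma$ under incomplete information. In both cases,*
$$\mathbb P(T=t)=\frac{m!}{t!}(n-j\sigma)_t\sum_{k=0}^{m-t}\frac{V_{n+m,j+k}}{V_{n,j}}\,[z^{m-t}]\frac{W(z)^k}{k!}.\tag{3.5}$$

For a fixed prior and comparable sample sizes, the mixing disappears.

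**Corollary 3.2.** *Fix a Gibbs-type partition with $0<\sigma<1$, and let $n\to\infty$ with $m/n\to\lambda\in(0,\infty)$. Put $t_0=\lfloor m(1-\sigma K_n/n)\rfloor$ and $\chi(\lambda)=(1+\lambda)^\sigma-\lambda^\sigma$. The Kolmogorov distance between the conditional law of $(R-\mu_{t_0})/\sqrt{K_n}$ and $\mathcal N(0,c)$ tends to zero in probability, where*
$$c=\begin{cases}\chi(\lambda)-\chi(\lambda^2+2\lambda)&\text{under complete information},\\ \chi(\lambda)-\chi(\lambda)^2&\text{under incomplete information.}\end{cases}$$

## 4. Illustrations

*The cost of incomplete information.* For $\sigma=1/2$ and $\lambda=1$, the two variances in Corollary 3.2 are about $0.146$ and $0.243$. Credible intervals are therefore asymptotically about 29% wider without the frequencies, whatever the weights $V$.

*The order in (3.2) is optimal for every $\sigma$.* Take $j=n$, so that the two types of information coincide. Let $\theta,m\to\infty$ with $\rho^{1-\sigma}\to2/3$. Then $R$ converges to a binomial$(j,1/3)$ variable, whose local Gaussian error has exact order $1/j$ by the Edgeworth expansion.

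*The conditioning in Theorem 3 cannot be dropped.* Take $j=m=n$ and mix the Ewens models with $\theta=1$ and $\theta=n^3$, so that each has posterior weight $1/2$. Then $R/n$ converges to the uniform law on $\{0,1/2\}$.

*Inequality (3.4) fails at $\sigma=0$.* Take $\theta=1$, $j=\lfloor\log n\rfloor$ and $m=\lfloor\sqrt n\rfloor$. The last part of the proof of Theorem 2 gives $\operatorname{Var}R_m^{(n,j)}\sim\frac14\log n$. By (B), the conditional mean number of blocks of size $k\le n/2$ is $k^{-1}\mathbb P(K_{n-k}=j-1)/\mathbb P(K_n=j)\lesssim1/k$. The mean of $v$ in (3.1) is therefore $O(1+\sum_k\rho^k(1-\rho^k)/k)=O(1)$.

*There is no analogue of (3.2) for the number $R_1$ of species re-observed exactly once.* Take $\sigma=0$, $\theta=1$, $j=n$ and $m=\lfloor n^{3/5}\rfloor$. With probability tending to one, no new species appears and no species appears three times, so $R_1=2R-m$. Theorem 1 applies with $v\sim m^2/n\to\infty$. Hence $\operatorname{Var}R_1\to\infty$, while the parity of $R_1$ is asymptotically that of $m$.

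## Appendix

### A.1. Proofs of the results in Section 3.1

Constants in this subsection are absolute.

**Proof of Proposition 1.** Put $v=\tau^2(\kappa)+s^2\mu'(\kappa)^2$. Since $s^2\le\kappa$, we have $v\le\nu(\kappa)\le\kappa$.

*Step 1: $J$ is binomial$(k,\pi)$.* Throw $k$ balls into boxes of probabilities $\pi p_i$ and one extra box of probability $1-\pi$. The number of occupied boxes is $Z^+=Z_J+\mathbf 1_{\{J<k\}}$. With $y=k(1-\pi)$, the variance parameter that (H1) assigns to $Z^+$ is
$$\nu(\kappa)-\frac{(\kappa\mu'(\kappa)+ye^{-y})^2}k+O(1)=v+O(1).$$
Thus $Z^+\approx(\mu(\kappa),v)$, which gives the two moment conditions for $Z_J$. Next,
$$\mathbb P(Z_J=x)=\mathbb P(Z^+=x+1)+\pi^k\{\mathbb P(Z_k=x)-\mathbb P(Z_k=x+1)\}.$$
By (H1), the last term is $O(e^{-y}/(1+\operatorname{Var}Z_k))$. This is $O(1/v)$, because
$$\operatorname{sd}Z_J\le\operatorname{sd}Z_k+\|k-J\|_2\le\operatorname{sd}Z_k+1+y .$$

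*Step 2: the general case.* We use a binomial approximation matching two moments (cf. [2]). If $J$ has success probabilities $\pi_r$, put $k=\lceil\kappa^2/\sum\pi_r^2\rceil$ and let $J'$ be binomial$(k,\kappa/k)$. Then $\mathbb EJ'=\kappa$ and $s^2\le\operatorname{Var}J'\le s^2+1$. By (B), there is a coupling, independent of the balls, with
$$\|J-J'\|_2\lesssim1,\qquad\sup_r|\mathbb P(J=r)-\mathbb P(J'=r)|\lesssim s^{-2}.\tag{A.1}$$
Since $|Z_J-Z_{J'}|\le|J-J'|$, the moment conditions follow from Step 1.

Fix $x$ and put $h(r)=\mathbb P(Z_r=x)$. It remains to prove that $|\mathbb Eh(J)-\mathbb Eh(J')|\lesssim1/v$ for large $v$. By Bernstein's inequality, $J$ and $J'$ lie in $I=[\kappa-\kappa^{2/3},\kappa+\kappa^{2/3}]$ except with probability $O(1/\kappa)$. Let $c_0\le1/2$ be a small constant.

Suppose first that $\tau^2(\kappa)\ge c_0v$. By (H3), $\operatorname{Var}Z_r\gtrsim v$ on $I$. The means of $Z_r$ and $Z_{r+1}$ differ by at most one, and so do their standard deviations. Hence (H1) gives $|h(r+1)-h(r)|\lesssim1/v$ on $I$, and the first bound in (A.1) proves the claim.

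Suppose now that $\tau^2(\kappa)<c_0v$. Then $s^2\ge v/2$, so by the second bound in (A.1) it suffices to show that $\sum_{r\le2\kappa}h(r)\lesssim1$. If $c_0$ is small enough, (H2) forces the boxes with $p_i\le1/\kappa$ to have total mass at least $1/2$. Let $U$ be the mass of those among them that are empty after $\lfloor2\kappa\rfloor$ balls. Then $\mathbb EU\ge1/32$, and $\operatorname{Var}U\le1/\kappa$ by negative correlation. Thus $\mathbb P(U<1/64)\lesssim1/\kappa$. For $r\le2\kappa$,
$$h(r)\le64\,\mathbb P(Z_r=x,\ Z_{r+1}=x+1)+\mathbb P(U<1/64).$$
The events $\{Z_r=x,Z_{r+1}=x+1\}$ are disjoint, so summing over $r$ finishes the proof. ∎

**Proof of Theorem 1.** Generate draw $r+1$ as follows. With probability $a/(A+r)$, make a fresh choice among colours $1,\dots,j$ with probabilities $p_i=a_i/a$. With probability $b/(A+r)$, take the extra colour. Otherwise, copy a uniformly chosen earlier draw. This reproduces the urn. Copies add no colour, so $Q=Z_J$, where the number $J$ of fresh choices is a Bernoulli sum. Comparison with integrals gives
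$$aL\le\kappa\le aL+1,\qquad\kappa-s^2=\sum_{r<m}\frac{a^2}{(A+r)^2}=\frac{a^2(1-\rho)}A+O(1).$$
Proposition 1 yields the parameters $\mu(\kappa)$ and $\nu(\kappa)-(\kappa-s^2)\mu'(\kappa)^2$. We have $|\mu'|,|\nu'|\le1$, $|\mu''(y)|\le1/y$ and $a^2(1-\rho)/A\le aL$. Therefore, up to $O(1)$, these parameters equal $\mu(aL)$ and $\nu(aL)-a^2(1-\rho)\mu'(aL)^2/A$. These are the expressions in (3.1). The second is at least $\tau^2(aL)\ge0$. ∎

### A.2. Proofs of the results in Section 3.2

Constants may now depend on $\sigma$. We start with a rule for removing a conditioning.

**Lemma A.1.** *Suppose that, given a $\sigma$-field $\mathcal G$, $Y\approx(M,v)$ with a nonrandom constant. Let $\mu$, $\bar v\ge0$ and $0\le w\lesssim1+\bar v$ be numbers such that*
$$\mathbb E(v-\bar v)^2\lesssim1+\bar v,\qquad|\mathbb EM-\mu|\lesssim1,\qquad|\mathbb E(M-\mu)^2-w|\lesssim\sqrt{1+\bar v}.$$
*If $\bar v\ge1$, suppose also that $|\mathbb Ee^{it(M-\mu)}-e^{-wt^2/2}|\lesssim(|t|+\bar v|t|^3)e^{\bar vt^2/4}$ for real $t$. Then $Y\approx(\mu,\bar v+w)$.*

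**Proof.** We have $\mathbb EY=\mu+O(1)$. Up to $O(\sqrt{1+\bar v})$, we also have $\mathbb E\operatorname{Var}(Y\mid\mathcal G)=\bar v$ and $\operatorname{Var}\mathbb E(Y\mid\mathcal G)=w$. This gives the moment conditions.

Let $\bar v\ge1$. The event $\{v<\bar v/2\}$ has probability $O(1/\bar v)$. Off this event, $|\varphi(x;M,v)-\varphi(x;M,\bar v)|\lesssim|v-\bar v|\bar v^{-3/2}$. Hence $\mathbb P(Y=x)=\mathbb E\varphi(x;M,\bar v)+O(1/\bar v)$. By Fourier inversion,
$$|\mathbb E\varphi(x;M,\bar v)-\varphi(x;\mu,\bar v+w)|\lesssim\int(|t|+\bar v|t|^3)e^{-\bar vt^2/4}\,dt\lesssim1/\bar v.\qquad∎$$

The case $j=1$ of Theorem 2 is trivial, and $j=n$ is covered by Theorem 1. Assume $1<j<n$. Since $\mathbb E_uN$ increases from $1$ to $\infty$, there is a unique $u$ with $j\mathbb E_uN=n$. Expectations involving a single $N$ refer to this $u$ unless indicated otherwise. Let $H$ be the sum of $j$ independent copies of $N$, and put
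$$X=N-1,\quad\ell=\Big\lfloor\frac1{1-u}\Big\rfloor,\quad\gamma=\mathbb P(X\ge\ell),\quad\psi(\omega)=\mathbb Ee^{i\omega N},\quad\Delta(\omega)=j(1-|\psi(\omega)|^2).$$

**Lemma A.2.**

(a) *$\mathbb EX^k\asymp\gamma\ell^k$ for $k=1,\dots,4$, and $\operatorname{Var}N\asymp\gamma\ell^2$.*

(b) *$\Delta(\omega)\gtrsim j\gamma\ell^2\omega^2$ for $|\omega|\le1/\ell$, and $\Delta(\omega)\gtrsim j\,\mathbb E\min(|\omega|X,1)\ge j\gamma$ for $1/\ell<|\omega|\le\pi$.*

(c) *There is a constant $K_0\ge8$ such that, if $j\gamma\ge K_0$ and $r=\lfloor j/4\rfloor$, then $\int_{-\pi}^\pi|\psi|^{2r}d\omega\lesssim\mathbb P(H=n)$.*

**Proof.** We have $P_k:=\mathbb P(X=k)\asymp(k+1)^{-1-\sigma}u^{k+1}/W(u)$. Summation gives $\gamma\asymp u^2\ell^{-\sigma}/W(u)$ and the moments in (a).

For (b), let $h=\max(1,\lfloor\min(\ell,1/|\omega|)\rfloor)$. Since $h|\omega|\le\pi$, for every $y$,
$$\sin^2\frac{\omega(k-y)}2+\sin^2\frac{\omega(k+h-y)}2\gtrsim(\omega h)^2.$$
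Since $u^{\ell-1}\ge1/e$, we have $\min(P_k,P_{k+h})\gtrsim P_{k+1}$ for $k\ge h-1$. Sum over these $k$, with $y$ an independent copy $X'$ of $X$, to get
$$1-|\psi|^2=2\,\mathbb E\sin^2\frac{\omega(X-X')}2\gtrsim(\omega h)^2\,\mathbb P(X\ge h).$$
If $|\omega|\le1/\ell$, then $h=\ell$. This gives the first bound and, as $\omega\to0$, the lower bound for the variance. Otherwise $h|\omega|\asymp1$. The second bound then follows from $\sum_{k<h}(k/h)P_k\lesssim\sum_{h\le k<2h}P_k$.

For (c), we claim that, when $j\gamma$ is large,
$$\int_{1/\ell<|\omega|\le\pi}|\psi|^{2r}d\omega\lesssim e^{-cj\gamma}/\ell.$$
For $\ell=1$ this follows from (b). For $\ell\ge2$ and $\sigma\ge0$, we have $P_k\gtrsim\gamma/k$ for $1\le k<\ell$. Thus $\Delta\gtrsim j\mathbb P(X\ge h)\gtrsim j\gamma(1+\log(\ell|\omega|))$, which gives the claim. For $\ell\ge2$ and $\sigma<0$, apply $|\psi(\omega)|=|W(ue^{i\omega})|/W(u)\lesssim(\ell|\omega|)^\sigma$ to $\lceil2/|\sigma|\rceil$ factors, and (b) to the others.

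By the claim and (b), the integral in (c) is $O((j\gamma\ell^2)^{-1/2})$. The Lyapunov ratio of $H$ is $O((j\gamma)^{-1/2})$ by (a). Fourier inversion, the claim, and dominated convergence on $|\omega|\le1/\ell$ now give $\sqrt{2\pi j\operatorname{Var}N}\;\mathbb P(H=n)\to1$ whenever $j\gamma\to\infty$. ∎

Let $\Sigma=\{s\in\mathbb C:|\operatorname{Im}s|\le\frac14\operatorname{Re}s\}$. Let $\mathcal A$ be the class of real functions $f(k)=\int_\Sigma e^{-s(k-1)}\alpha(ds)$, $k\ge1$, where $\alpha$ is a complex measure of total variation at most $5$.

**Lemma A.3.** *Assume that $\sigma\ne0$, or $j\gamma\ge K_0$, or $\ell=1$. For $f\in\mathcal A$, put*
$$F=\sum_{i=1}^j\big(f(N_i)-\mathbb Ef(N)\big),\quad B=1+j\operatorname{Var}f(N),\quad w=j\Big(\operatorname{Var}f(N)-\frac{\operatorname{Cov}(f(N),N)^2}{\operatorname{Var}N}\Big).$$
*Given $K_n=j$, one has $|\mathbb EF|\lesssim1$ and $|\mathbb EF^2-w|\lesssim\sqrt B$. Moreover, for $0<\eta\le1/4$ and real $t$,*
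$$|\mathbb Ee^{itF}-e^{-wt^2/2}|\le C_{\sigma,\eta}(|t|+B|t|^3)e^{\eta Bt^2}.\tag{A.2}$$

**Proof.** *Case 1: $j\gamma\ge K_0$.* We use the classical method of regression and Fourier inversion (see [12, 14]). Put
$$c=\frac{\operatorname{Cov}(f(N),N)}{\operatorname{Var}N},\qquad\xi=f(N)-\mathbb Ef(N)-c(N-\mathbb EN).$$
Then $\xi$ is centred and uncorrelated with $N$, $w=j\mathbb E\xi^2$, and $F=\sum\xi_i$ on $\{H=n\}$. Lemma A.2(a) gives $|c|\lesssim1/\ell$ and $c^2\gamma\ell^2\lesssim\operatorname{Var}f(N)$. Hence
$$|\xi|\lesssim1+X/\ell,\qquad j\mathbb E|\xi|^3+j\mathbb E\xi^4\lesssim B,\qquad\mathbb E|\xi|(N-\mathbb EN)^2\lesssim\gamma\ell^2.$$
It follows that
$$j|\mathbb E\xi e^{i\omega N}|\lesssim\Delta,\qquad j\,\mathbb E\big[\xi^2|e^{i\omega N}-\psi|\big]\lesssim\sqrt{B\Delta}.\tag{A.3}$$
The second bound is Cauchy–Schwarz. For the first, a second-order Taylor expansion gives $|\mathbb E\xi e^{i\omega N}|\lesssim\omega^2\gamma\ell^2$, which suffices when $|\omega|\le1/\ell$. For larger $|\omega|$, use $|\mathbb E\xi(e^{i\omega X}-1)|\lesssim\mathbb E\min(|\omega|X,1)+\gamma$ and Lemma A.2(b).

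Let $\Psi=\Psi(t,\omega)=\mathbb Ee^{it\xi+i\omega N}$. Since $e^{it\xi}=1+it\xi+O(t^2\xi^2)$, (A.3) gives
$$j|\Psi-\Psi(t,0)\psi|\lesssim|t|\Delta+t^2\sqrt{B\Delta}.$$
Symmetrization and the inequality $\sin^2y\le2\sin^2(y+z)+2\sin^2z$ give $1-|\Psi|^2\ge\frac12(1-|\psi|^2)-t^2\mathbb E\xi^2$. Since $\eta j+2r\le j-1$,
$$\max(|\Psi|,|\psi|)^{j-1}\le e^{-\eta\Delta/4+\eta Bt^2}\big(|\Psi|^{2r}+|\psi|^{2r}\big).$$
The Fourier coefficients of $\Psi(t,\cdot)^r$ are bounded in modulus by those of $\psi^r$. Parseval's identity therefore gives $\int|\Psi|^{2r}d\omega\le\int|\psi|^{2r}d\omega$. Combining these estimates with Lemma A.2(c),
$$\int_{-\pi}^\pi|\Psi^j-\Psi(t,0)^j\psi^j|\,d\omega\le C_{\sigma,\eta}(|t|+\sqrt B\,t^2)e^{\eta Bt^2}\,\mathbb P(H=n).$$
Also $|\Psi(t,0)^j-e^{-wt^2/2}|\lesssim B|t|^3$ and $\sqrt Bt^2\le|t|+B|t|^3$. Fourier inversion in $\omega$ now proves (A.2).

For the moments, $\mathbb E[F;H=n]$ and $\mathbb E[F^2;H=n]$ are the $n$th Fourier coefficients of
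$$j\,\mathbb E(\xi e^{i\omega N})\psi^{j-1}\quad\text{and}\quad j\,\mathbb E(\xi^2e^{i\omega N})\psi^{j-1}+j(j-1)(\mathbb E\xi e^{i\omega N})^2\psi^{j-2}.$$
By (A.3) and $|\psi|^{j-2}\le e^{-\Delta/8}|\psi|^{2r}$, these functions are $O(|\psi|^{2r})$ and $w\psi^j+O(\sqrt B|\psi|^{2r})$. Lemma A.2(c) gives the two moment bounds.

*Case 2: $j\gamma<K_0$, and $\ell=1$ or $\sigma<0$.* If $\ell=1$, then $n-j=j\mathbb EX$ is bounded. If $\ell\ge2$ and $\sigma<0$, then $\gamma\asymp1$ and $j$ is bounded. In both situations $F$ and $w$ are bounded, and the assertions are immediate.

*Case 3: $j\gamma<K_0$, $\ell\ge2$ and $0<\sigma<1$.* Here $\gamma\asymp\ell^{-\sigma}$ and $n\asymp j\ell^{1-\sigma}$, so
$$jn^{-\sigma}\asymp(j\gamma)^{1-\sigma}\lesssim1.\tag{A.4}$$
Bounded $n$ is trivial, so assume that $n$ is large and $d=n-j\ge n/2$. The total variation distance between $\mathbb P_u$ and $\mathbb P_1$ is at most $1-\mathbb E_1u^N=(1-u)^\sigma\lesssim\gamma$. Also $jc^2\operatorname{Var}N\lesssim j\gamma$, with $c$ as in Case 1. Thus $j\mathbb Ef(N)$ and $w$ are within $O(1)$ of $j\mathbb E_1f(N)$ and $j\operatorname{Var}_1f(N)$. It suffices to prove the assertions with the latter parameters, and we now work under $\mathbb P_1$.

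We first show that
$$\mathbb P_1(H=n)\gtrsim jn^{-1-\sigma}.\tag{A.5}$$
For fixed $\varepsilon>0$, (A.4) shows that $N_1,\dots,N_{j-1}$ are all at most $\varepsilon n$ with probability bounded below. Given this event, their sum has mean $O(\varepsilon^{1-\sigma}n)$. Taking $\varepsilon$ small gives $\mathbb P_1(N_1+\dots+N_{j-1}\le n/3)\gtrsim1$. The last summand then takes the required value with probability $\gtrsim n^{-1-\sigma}$. The $j$ choices of the large summand give disjoint events, proving (A.5).

Next we deform a contour, as in singularity analysis [9]. The function
$$\Lambda(z)=\mathbb E_1e^{-zX}=e^z\big(1-(1-e^{-z})^\sigma\big)$$
is $2\pi i$-periodic and analytic off $(-\infty,0]+2\pi i\mathbb Z$. Let $\mathcal T=\{z:|\operatorname{Im}z|\le\pi,\ -|\operatorname{Im}z|\le\operatorname{Re}z\le1\}$. The set $\mathcal T+\Sigma$ meets the cuts only at $0$, and its points with real part at most $1$ have $|\operatorname{Im}\zeta|<3\pi/2$. Hence $|\Lambda'(\zeta)|\lesssim1+|\zeta|^{\sigma-1}$ on this set. Integration along segments gives
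$$|\Lambda(z)-1|+|\Lambda(z+s)-\Lambda(z)\Lambda(s)|\lesssim|z|^\sigma,\qquad z\in\mathcal T,\ s\in\Sigma.$$

Let $t$ be complex with $|t|\le1$, and put $\bar f=f-\mathbb E_1f(N)$. Since $\Sigma$ is closed under addition, the exponential series gives $e^{it\bar f(k)}=\int_\Sigma e^{-s(k-1)}\alpha_t(ds)$ with $\|\alpha_t-\delta_0\|\lesssim|t|$. Thus
$$G(t,z):=\mathbb E_1e^{it\bar f(N)-zX}=\int_\Sigma\Lambda(z+s)\,\alpha_t(ds)$$
extends continuously to $\mathcal T$ and analytically to its interior. The difference $\Lambda(z+s)-\Lambda(z)\Lambda(s)$ vanishes at $s=0$, so $|G(t,z)-G(t,0)\Lambda(z)|\lesssim|t||z|^\sigma$. With $\Gamma_t=\max(1,|G(t,0)|)^j$, it follows that
$$|G(t,z)^j-G(t,0)^j\Lambda(z)^j|\lesssim\Gamma_t\,j|t||z|^\sigma e^{Cj|z|^\sigma}.$$

Now $\mathbb E_1[e^{itF};H=n]=(2\pi i)^{-1}\int_{1-i\pi}^{1+i\pi}e^{dz}G(t,z)^jdz$. Move the contour to $z=y(-1\pm i)$, $0\le y\le\pi$. The horizontal sides cancel by periodicity. By (A.4) and (A.5),
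$$\big|\mathbb E_1[e^{itF}\mid H=n]-G(t,0)^j\big|\lesssim\Gamma_t|t|\,n^{1+\sigma}\int_0^\infty y^\sigma e^{C(ny)^\sigma-ny/2}dy\lesssim\Gamma_t|t|.\tag{A.6}$$
For real $t$, we have $\Gamma_t=1$, and $G(t,0)^j$ is within $O(B|t|^3)$ of the required Gaussian characteristic function. This proves (A.2) for $|t|\le1$, and it is trivial for $|t|>1$. For complex $|t|\le B^{-1/2}$, we have $\Gamma_t\le e^{CB|t|^2}\lesssim1$. Cauchy's estimates bound the first two derivatives at $0$ of the difference in (A.6) by $O(1)$ and $O(\sqrt B)$. These are the moment assertions. ∎

Put $x=L(N-\sigma)$, and define the following functions of $N$:
$$f_1=e^{-x},\qquad f_2=e^{-2x},\qquad f_3=xe^{-x},\qquad g=e^{-x}-(1+x)e^{-2x}\asymp\min(x^2,1)e^{-x}.$$
Clearly $f_1,f_2\in\mathcal A$. Cauchy's formula for $-\partial_\zeta e^{-\zeta x}$ on the circle $|\zeta-1|=1/5$ shows that $f_3\in\mathcal A$.

**Lemma A.4.** *If $\sigma\ne0$, or $L\ge1$, or $L\ell\lesssim1$, then $\operatorname{Var}f_k\lesssim\mathbb Eg$ for $k=1,2,3$.*

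**Proof.** We have both $\operatorname{Var}f_k\lesssim\mathbb Ee^{-x}$ and $\operatorname{Var}f_k\lesssim\mathbb E\min(x^2,1)$. If $L\ge1$, then $x\ge1-\sigma$ and $g\gtrsim e^{-x}$.

Suppose $L\ell\lesssim1$. Since $\mathbb EN^3\lesssim\ell\,\mathbb EN^2$, at least half of $\mathbb EN^2$ comes from $\{N\le C\ell\}$ for large $C$. On this event $x$ is bounded, so $\mathbb Eg\gtrsim\mathbb Ex^2$.

Finally, suppose $1<1/L<\ell$. The values $1/L\le N\le2/L$ give $\mathbb Eg\gtrsim L^\sigma/W(u)$. Since $\mathbb P(N=k)\lesssim k^{-1-\sigma}/W(u)$, summation gives $\mathbb E\min(x^2,1)\lesssim L^\sigma/W(u)$ if $\sigma>0$, and $\mathbb Ee^{-x}\lesssim L^\sigma/W(u)$ if $\sigma<0$. ∎

One more lemma is needed for $\sigma=0$.

**Lemma A.5.** *Let $Y_1,Y_2$ be independent Bernoulli sums with variances $v_1,v_2$, not both zero, and $\mathbb E(Y_1+Y_2)=j\in\mathbb Z$. Given $Y_1+Y_2=j$, one has $Y_1\approx(\mathbb EY_1,v_1v_2/(v_1+v_2))$.*

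**Proof.** By symmetry, assume $v_1\le v_2$, and put $\mu=\mathbb EY_1$. The conditional law has density $r(y)=\mathbb P(Y_2=j-y)/\mathbb P(Y_1+Y_2=j)$ with respect to the law of $Y_1$. Since $j$ is a mode of $Y_1+Y_2$, (B) and Chebyshev's inequality give $r\lesssim1$. This settles the case of bounded $v_1$.

For large $v_1$, (B) gives $r=r_0+O(v_2^{-1/2})$, where $r_0(y)=\sqrt{1+v_1/v_2}\,e^{-(y-\mu)^2/2v_2}$. The product $\varphi(y;\mu,v_1)r_0(y)$ is the asserted Gaussian density, so the local bound follows from (B). For $k=1,2$, consider $\mathbb E(Y_1-\mu)^kr(Y_1)$. Replacing $r$ by $r_0$ costs $O(v_1^{(k-1)/2})$. So does replacing $Y_1$ by the Gaussian variable in (B), because $(y-\mu)^kr_0(y)$ has derivative $O(|y-\mu|^{k-1})$. This gives the moment conditions. ∎

**Proof of Theorem 2.** *The case $\sigma\ne0$.* Put $F_k=\sum_if_k(N_i)$ and $\beta=(1-\rho)/(AL^2)$. Given the frequencies, Theorem 1 applies with
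$$M=j-F_1,\qquad v=F_1-F_2-\beta F_3^2.$$
Define $\bar v$ by replacing each $F_k$ in $v$ by $j\mathbb Ef_k$. We have $j\mathbb Ex=aL$ and $\beta aL\le1$. Cauchy–Schwarz gives $\beta(j\mathbb Ef_3)^2\le j\mathbb E[xe^{-2x}]$, and hence $\bar v\ge j\mathbb Eg$. By Lemma A.4, the quantity $B$ of Lemma A.3 is $O(1+\bar v)$ for each $f_k$.

Both $\beta F_3$ and $\beta j\mathbb Ef_3$ lie in $[0,1]$, so $|v-\bar v|\le2\sum_k|F_k-j\mathbb Ef_k|$. Lemma A.3 therefore gives $\mathbb E(v-\bar v)^2\lesssim1+\bar v$. Applied to $f_1$ with $\eta$ small enough, it also gives the other hypotheses of Lemma A.1. We conclude that
$$\tilde Q\approx\big(j(1-\mathbb Ef_1),\ \bar v+w\big),\qquad w\lesssim1+\bar v,\tag{A.7}$$
and $\bar v+w$ equals (3.3).

*The case $\sigma=0$.* Split each old species into its $N_i$ individuals, giving an urn with $n$ colours of weight one. Let $D$ be the number of these colours that are drawn. It is independent of the initial partition. By exchangeability, $\tilde Q$ has the law of $K_D$ given $K_n=j$, with $K_0=0$.

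For $b>0$, the generating polynomial of $D$ is proportional to ${}_2F_1(-n,-m;b;y)$. With $k=\min(n,m)$, this is a multiple of $(1-y)^kP_k^{(b-1,|n-m|)}\big(\frac{1+y}{1-y}\big)$, where $P_k$ is a Jacobi polynomial. Its zeros are real, so $D$ is a sum of at most $n$ independent indicators. The case $b=0$ follows by continuity. Thus
$$\delta:=\mathbb ED=\frac{nm}{A+m-1}\ge n(1-\rho),\qquad\operatorname{Var}D\le\min(\delta,n-\delta).$$
Since $\tilde Q\le D$, the theorem is trivial for bounded $\delta$. Assume that $\delta$ exceeds a large constant. Choose $\vartheta>0$ so that the numbers $\pi_k=\vartheta/(\vartheta+k)$, $0\le k<n$, sum to $j$.

Suppose first that $\delta<\vartheta$, and put $\vartheta'=j/W(u)$. The equation for $u$ gives $1/(1-u)=1+n/\vartheta'$ and $j=\vartheta'\log(1+n/\vartheta')$. Since $j\ge\vartheta\log(1+n/\vartheta)$, we get $\vartheta'\ge\vartheta>\delta$. If $\ell\ge2$, then $j\gamma\asymp\vartheta'$ is large. If $L<1$, then $L\lesssim1-\rho\le\vartheta'/n$, so $L\ell\lesssim1$. Lemmas A.3 and A.4 therefore both apply, and the proof of (A.7) is unchanged.

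Suppose now that $\delta\ge\vartheta$. The partition conditioned on $K_n=j$ may be generated from the Ewens model with parameter $\vartheta$. In that model, the increments $K_{k+1}-K_k$ are independent indicators with means $\pi_k$. By Lemma A.5, given $D=d$ we have $\tilde Q\approx(M(d),v(d))$, where
$$M(d)=\sum_{k<d}\pi_k,\quad v(d)=\frac{v_1v_2}{v_1+v_2},\quad v_1=\sum_{k<d}\pi_k(1-\pi_k),\quad v_2=\sum_{d\le k<n}\pi_k(1-\pi_k).$$
Put $d_0=\lfloor\delta\rfloor$, $\pi_*=\pi_{d_0}\asymp\vartheta/\delta$, $\bar v=v(d_0)$ and $w=\pi_*^2\operatorname{Var}D$. The terms with $\delta/2\le k\le2\delta$ show that $\bar v\gtrsim\pi_*\min(\delta,n-\delta)\ge w$. On $\{D\ge\delta/2\}$,
$$|v(D)-\bar v|\lesssim\pi_*|D-d_0|,\qquad|M(D)-M(d_0)-\pi_*(D-d_0)|\lesssim\frac{\vartheta(D-d_0)^2}{\delta^2}.$$
The complementary event has probability at most $e^{-\delta/8}$, and on it both left-hand sides are $O(\delta)$. Since $\mathbb E(D-d_0)^4\lesssim\delta^2$, we obtain
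$$\mathbb E(v(D)-\bar v)^2\lesssim1+\bar v,\qquad\|M(D)-M(d_0)-\pi_*(D-\delta)\|_2\lesssim1.$$
By (B), $M(D)$ is thus within $L^2$-distance $O(1)$ of an $\mathcal N(M(d_0),w)$ variable. All the hypotheses of Lemma A.1 follow, and $\tilde Q\approx(M(d_0),\bar v+w)$. ∎

**Proof of Corollary 3.1.** If the variance diverges, sum (3.2) over intervals of length $O(\operatorname{sd}R)$. If it stays bounded along a subsequence, then $R$ has an atom of mass bounded below, which excludes a normal limit. Inequality (3.4) follows from (A.7), since the mean conditional variance is $\bar v+O(\sqrt{1+\bar v})$. ∎

### A.3. Proofs of the results in Section 3.3

**Proof of Theorem 3.** We use the conditional structure identified in [13]. Let $S_i$ be the number of additional observations of the $i$th old species. Summing the Gibbs probabilities over the partitions of the other $m-t$ observations gives, for $\sum s_i=t$,
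$$\mathbb P(\mathbf S=\mathbf s\mid K_n=j,\mathbf N_n=\mathbf n)=m!\prod_{i=1}^j\frac{(n_i-\sigma)_{s_i}}{s_i!}\sum_k\frac{V_{n+m,j+k}}{V_{n,j}}[z^{m-t}]\frac{W(z)^k}{k!}.$$
Summing over $\mathbf s$ yields (3.5), which does not depend on $\mathbf n$. Thus $T$ and $\mathbf N_n$ are independent given $K_n$. Given $T=t$ and the frequencies, $\mathbf S$ is distributed as the counts of $t$ Pólya draws with $b=0$. Theorems 1 and 2 give the conditional statement, and averaging over $T$ gives the mixture bound. ∎

**Proof of Corollary 3.2.** Almost surely, $K_n/n^\sigma$ has a finite positive limit, the ranked species probabilities satisfy $P_i\asymp i^{-1/\sigma}$, and the empirical law of the frequencies converges to $\mathbb P_1$ ([10] and [16, Lemma 3.11]).

Let $t/n\to\lambda$, so that $\rho\to1/(1+\lambda)$ in the urn with $b=0$ and $t$ draws. For this limiting $\rho$, we have $\mathbb E_1q=\chi(\lambda)$ and $\mathbb E_1q^2=\chi(\lambda^2+2\lambda)$. The last terms of (3.1) and (3.3) are $O(K_n^2/n)$. Also $u\to1$, and the covariance term in (3.3) is $O(K_n\gamma)=O(1)$. Hence $v_t/K_n\to c$.

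We claim that $T-t_0=O_{\mathbb P}(n^{\sigma/2})$, by the Good–Turing comparison of the missing mass $U$ with the number $K_{n,1}$ of singletons. Condition on $(P_i)$, so that $\sum_i\min(nP_i,1)=O(n^\sigma)$. Negative correlation gives $\operatorname{Var}U\le\sum P_i^2(1-P_i)^n=O(n^{\sigma-2})$. Resampling one observation changes $K_{n,1}$ by at most two, and does so with probability $O(n^{\sigma-1})$. The Efron–Stein inequality therefore gives $\operatorname{Var}K_{n,1}=O(n^\sigma)$. Moreover, $|\mathbb EU-\mathbb EK_{n,1}/n|\le1/n$. Since $m-T$ is conditionally binomial$(m,U)$,
$$m-T=mK_{n,1}/n+O_{\mathbb P}(n^{\sigma/2}).$$
Apply Lemma A.3 to $f(k)=e^{-s(k-1)}$ and let $s\to\infty$. As $\mathbb P_u(N=1)=\sigma+O(\gamma)$, this gives $K_{n,1}=\sigma K_n+O_{\mathbb P}(n^{\sigma/2})$, which proves the claim.

The sequence $\mu_t$ is increasing, concave and bounded by $K_n$, so $\mu_{t+1}-\mu_t\le K_n/t$. Therefore
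$$\mu_T-\mu_{t_0}=O_{\mathbb P}(n^{3\sigma/2-1})=o_{\mathbb P}(\sqrt{K_n}),\qquad v_T/K_n\to c\ \text{ in probability}.$$
The conditional Gaussian approximation of Theorem 3, averaged over $T$, completes the proof. ∎
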